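# A partitioned preconditioner for the interaction of a fluid with a poroelastic material, uniform in the mesh size, the time step and the physical parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implicit time step of the Stokes–Biot equations is a saddle point problem that depends on the mesh size, the time step and nine physical parameters. We ask whether it can be solved by a partitioned iteration whose rate is independent of all of them. We prove that it can, for Taylor–Hood elements on polyhedral domains, with inertia in both the fluid and the skeleton. The main step is a uniform stability estimate in norms that contain no fractional operator. The interface enters these norms through Robin terms given by a single $2\times2$ matrix, which is computed from the parameters without tuning. The resulting preconditioner consists of a fixed number of positive definite problems, each posed on one subdomain. The convergence bound is unaffected by the added-mass effect, by small permeability or storage, by incompressibility and by large interface friction. The proof also covers impermeable structures and two-fluid Stokes problems with arbitrary jumps of density and viscosity.

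## 1. Introduction

The Stokes–Biot system describes a viscous fluid in contact with a saturated elastic matrix, such as blood in an artery or water in a fractured rock. Its coefficients vary over many orders of magnitude between applications. One would like to keep the accuracy of the monolithic discretization while solving problems on only one subdomain at a time, at a cost that does not depend on the regime.

Several obstacles occur together. As in fluid–structure interaction, a heavy fluid slows down or destabilizes partitioned methods [7]. As in Stokes–Darcy coupling, the two sides respond to interface data through operators of opposite orders. In addition, the Biot system has two internal length scales associated with its pressure modes. Which effect dominates depends on the wavelength of the interface data, and the answer may change several times between the size of the domain and the size of the mesh.

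Bukač, Yotov, Zakerzadeh and Zunino [5] proposed a loosely coupled Nitsche scheme as a preconditioner for the monolithic problem. Their experiments suggested optimality and robustness, which they left as a conjecture. Robin transmission conditions were developed in [1, 2], and optimized by Fourier analysis for Stokes–Darcy coupling in [9]. For the Stokes–Biot system, a convergent Robin–Robin iteration is given in [8], domain decomposition methods in [10], and second order splitting schemes in [12, 20]. The closest work is that of Boon, Hornkjøl, Kuchta, Mardal and Ruiz-Baier [4], who construct parameter-robust preconditioners for the model without inertia. These involve a fractional operator on the interface and a coupled solve for the fluid velocity and the displacement. We know of no uniform convergence bound for the model with inertia, partitioned or otherwise.

The aim of this work is to prove such a bound for a partitioned method. Theorem 1 gives a block diagonal preconditioner, built from sparse matrices, whose condition number depends only on the geometry, the polynomial degree and the mesh regularity. Theorem 2 keeps this bound when the blocks are replaced by single-subdomain solves. The interface may have edges and corners, and no logarithmic factor appears. If each subdomain is clamped somewhere, the parameters are unrestricted. This establishes the property sought in [5], for the five-field discretization of [4] and a new preconditioner. Section 5.2 explains why we do not keep the preconditioner of [5].

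We use several known ideas. The stability criterion is due to Zulehner [21]. The treatment of the bulk pressures follows Cahouet and Chabard [6]; see also [14, 15]. Diagonalizing coupled pressures by congruence appears in [16], and substructuring is classical [18]. The new ingredient is the treatment of the interface. We separate its response into a matrix that increases with the wave number and a matrix that decreases with it. Lemma 1 shows that one constant matrix captures all the crossings of these two families, so that the regimes need not be examined separately.

Section 2 presents the model. Section 3 introduces the discretization and proves uniform stability. Section 4 develops the partitioned preconditioner. Section 5 discusses special cases and the scope of the results.

## 2. Description of the problem

Let $\Omega_f,\Omega_p\subset\mathbb R^d$, $d=2,3$, be disjoint, connected Lipschitz polyhedra with outward normals $n_f,n_p$. We scale lengths so that their union has diameter one. Each boundary is divided into finitely many closed flat pieces, called faces, which are grouped as
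$$\partial\Omega_i=\Gamma\cup\Sigma_i^D\cup\Sigma_i^N,\qquad i\in\{f,p\}.$$
The interface $\Gamma$ is the nonempty union of the common faces. The other parts may be empty. On $\Gamma$ we set $P_n=n_f\otimes n_f$ and $P_t=I-P_n$.

Let $D$ denote the symmetric gradient. The fluid velocity $v$ and pressure $\phi_f$ satisfy
$$\rho_f\partial_tv-\nabla\cdot\sigma_f=f_f,\qquad \nabla\cdot v=0,\qquad \sigma_f=2\mu_fD(v)-\phi_fI\qquad\text{in }\Omega_f.$$
The displacement $U$, the pore pressure $p$ and the total pressure $\phi_p=\alpha p-\lambda_p\nabla\cdot U$ satisfy
$$\rho_p\partial_{tt}U-\nabla\cdot\sigma_p=f_p,\qquad \partial_t(s_0p+\alpha\nabla\cdot U)-\kappa\Delta p=g_p,\qquad \sigma_p=2\mu_pD(U)-\phi_pI\qquad\text{in }\Omega_p.$$
On $\Gamma$ we impose conservation of mass, the Beavers–Joseph–Saffman law and the balance of stresses:
$$(v-\partial_tU)\cdot n_f=-\kappa\nabla p\cdot n_f,\qquad P_t\sigma_fn_f=-\beta P_t(v-\partial_tU),$$
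$$n_f\cdot\sigma_fn_f=-p,\qquad \sigma_fn_f=\sigma_pn_f.$$
On $\Sigma_i^D$ we prescribe the velocity or displacement, and on $\Sigma_i^N$ the traction. The normal Darcy flux is prescribed on $\Sigma_p^D$, and the pore pressure on $\Sigma_p^N$.

The parameters are constants with
$$\mu_f,\ \mu_p,\ \lambda_p,\ \kappa>0,\qquad \rho_f,\ \rho_p,\ s_0,\ \alpha,\ \beta\ge0.$$
We exclude the singular case in which $\Sigma_f^N=\Sigma_p^N=\emptyset$, $s_0=0$ and $\alpha=1$, where the pressures are determined only up to a constant. Parameters arbitrarily close to this case are allowed.

## 3. Finite element approximation and uniform stability of the coupled problem

### 3.1 The discrete problem

**Assumption 1.** The simplicial meshes are shape-regular and quasi-uniform with size $h\le1$. They match on $\Gamma$ and resolve the faces. Every simplex has a vertex in the interior of its subdomain, and every boundary facet has a vertex in the relative interior of its face.

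Fix $r\ge2$. Let $V_i$ consist of the continuous piecewise polynomial vector fields of degree $r$ on $\Omega_i$ that vanish on $\Sigma_i^D$. Let $Q_i$ consist of the continuous piecewise polynomials of degree $r-1$, and let $Q_i^0$ be the subspace vanishing on $\Sigma_i^N$. We write $(\cdot,\cdot)$ for volume integrals and $\langle\cdot,\cdot\rangle$ for integrals over $\Gamma$.

We apply the backward Euler method with step $\tau$ and set
$$\nu_f=\mu_f,\qquad \nu_p=\tau\mu_p,\qquad \lambda=\tau\lambda_p,\qquad s=s_0/\tau.$$
The unknowns are the velocities $u=(u_f,u_p)\in V_f\times V_p$, where $u_f=v^n$ and $u_p=(U^n-U^{n-1})/\tau$, and the pressures $\pi=(\phi_f,\phi_p,p)\in Q_f\times Q_p\times Q_p^0$. Each step requires the solution of a system with the symmetric form
$$\mathcal A\big((u,\pi),(u',\pi')\big)=a(u,u')+b(u',\pi)+b(u,\pi')-c(\pi,\pi'),$$
where
$$\begin{aligned}
a(u,u)&=\sum_i a_i(u_i,u_i)+\beta\|P_t(u_f-u_p)\|_\Gamma^2,\qquad a_i(w,w)=\frac{\rho_i}{\tau}\|w\|^2+2\nu_i\|D(w)\|^2,\\
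b(u,\pi)&=\sum_i\big(\langle p,u_i\cdot n_i\rangle-(\phi_i,\nabla\cdot u_i)\big),\\
c(\pi,\pi)&=\lambda^{-1}\|\phi_p-\alpha p\|^2+s\|p\|^2+\kappa\|\nabla p\|^2 .
\end{aligned}$$

**Assumption 2.** If $\Sigma_i^D=\emptyset$, then $\nu_i\le\rho_i/\tau$.

This assumption controls the rigid motions of a subdomain that is nowhere clamped. For an enclosed fluid, it says that $\tau$ does not exceed the viscous diffusion time of the whole domain.

The constants hidden in $\lesssim$ and $\simeq$ depend only on the geometry, on $r$ and on the constants in Assumption 1. We identify quadratic forms with their matrices. For a constant positive definite matrix $\mathsf M$, we write $|x|_{\mathsf M}^2=\mathsf Mx\cdot x$ and $\|x\|_{\mathsf M}^2=\int_\Gamma|x|^2_{\mathsf M}$.

For $k\ge0$ define
$$e_k(y)=\|\nabla y\|^2+k^2\|y\|^2,\qquad
\omega(k)=\begin{cases}k^2,&k\le1,\\ k,&1\le k\le h^{-1},\\ hk^2,&k\ge h^{-1}.\end{cases}$$
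We also set
$$\eta_i=\nu_i+h^2\rho_i/\tau,\qquad m_i=\nu_i+\rho_i/\tau,\qquad k_i=(m_i/\eta_i)^{1/2}\in[1,h^{-1}].$$
Korn's inequality, the inverse inequality and Assumption 2 give
$$a_i(w,w)\simeq\eta_i\|\nabla w\|^2+m_i\|w\|^2=\eta_i\,e_{k_i}(w)\qquad\text{for } w\in V_i.\tag{1}$$

### 3.2 The Robin matrix and the norms

We introduce auxiliary potentials $\psi=(\psi_f,\psi_p)\in Q_f^0\times Q_p^0$ and write $\Psi=(\psi_f,\psi_p,p)$. Define
$$\mathcal B(\pi,\psi)=c(\pi,\pi)+\sum_i\big(m_i^{-1}\|\nabla\psi_i\|^2+\eta_i^{-1}\|\phi_i-\psi_i\|^2\big).$$
The normal velocities and the pressure jumps on $\Gamma$ are the $\mathbb R^2$-valued functions
$$\gamma u=(u_f\cdot n_f,\ u_p\cdot n_p),\qquad J\Psi=(p-\psi_f,\ p-\psi_p).$$
Integration by parts gives
$$b(u,\pi)=\langle J\Psi,\gamma u\rangle+\sum_i\big((\nabla\psi_i,u_i)-(\phi_i-\psi_i,\nabla\cdot u_i)\big).$$
Hence, by (1),
$$|b(u,\pi)-\langle J\Psi,\gamma u\rangle|\lesssim a(u,u)^{1/2}\,\mathcal B(\pi,\psi)^{1/2}.\tag{2}$$

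Next, write $\pi=\mathcal I\Psi+(\varphi_f,\varphi_p,0)$, where
$$\mathcal I\Psi=\Big(\psi_f,\ \frac{\lambda\psi_p+\eta_p\alpha p}{\lambda+\eta_p},\ p\Big).$$
Completing the square in $\phi_p$, we obtain
$$\mathcal B(\pi,\psi)=\mathcal E(\Psi)+\eta_f^{-1}\|\varphi_f\|^2+(\eta_p^{-1}+\lambda^{-1})\|\varphi_p\|^2,\tag{3}$$
with
$$\mathcal E(\Psi)=\frac{\|\nabla\psi_f\|^2}{m_f}+\frac{\|\nabla\psi_p\|^2}{m_p}+\kappa\|\nabla p\|^2+\frac{\|\psi_p-\alpha p\|^2}{\lambda+\eta_p}+s\|p\|^2 .$$
Put $y_1=m_f^{-1/2}\psi_f$. Let $(y_2,y_3)$ be obtained from $(m_p^{-1/2}\psi_p,\kappa^{1/2}p)$ by the rotation that diagonalizes the last two terms. Then
$$\mathcal E(\Psi)=\sum_{j=1}^3e_{k_j}(y_j),\qquad J\Psi=\mathsf Ny,\tag{4}$$
where $k_1=0$, $k_2,k_3\ge0$, and $\mathsf N$ is a constant $2\times3$ matrix of rank two.

For wave numbers $1\le t\le T:=h^{-1}$, define the positive definite $2\times2$ matrices
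$$\mathsf F(t)=\operatorname{diag}\big(\eta_f(t+k_f),\ \eta_p(t+k_p)\big),\qquad
\mathsf G(t)=\mathsf N\operatorname{diag}\big(t+\omega(k_j)\big)^{-1}\mathsf N^{\top},$$
$$\mathsf S=\mathsf F+\mathsf G,\qquad \mathsf H=(\mathsf F^{-1}+\mathsf G^{-1})^{-1}.$$
The matrix $\mathsf F$ measures the resistance of the momentum operators to normal motion of the interface, and it increases with $t$. The matrix $\mathsf G$ measures the resistance due to added mass, compression and filtration, and it decreases with $t$.

Among the powers of two in $[1,T]$, choose $t_a,t_b$, possibly equal, that maximize $\det(\mathsf H(t_a)+\mathsf H(t_b))$. The **Robin matrix** is
$$\mathsf R=\mathsf F(1)+\mathsf H(t_a)+\mathsf H(t_b).\tag{5}$$
We use it to define
$$\mathcal V(u)=a(u,u)+\|\gamma u\|_{\mathsf R}^2,\qquad
\mathcal Q(\pi)=\min_\psi\big\{\mathcal B(\pi,\psi)+\|J\Psi\|_{\mathsf R^{-1}}^2\big\}.$$
The form $\mathcal T(\Psi)=\mathcal E(\Psi)+\|J\Psi\|^2_{\mathsf R^{-1}}$ is positive definite outside the excluded singular case. By (3), with $M_i$ the mass matrix of $Q_i$,
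$$\mathcal Q^{-1}=\operatorname{diag}\Big(\eta_fM_f^{-1},\ \frac{\lambda\eta_p}{\lambda+\eta_p}M_p^{-1},\ 0\Big)+\mathcal I\,\mathcal T^{-1}\mathcal I^{\top}.\tag{6}$$

**Theorem 1.** *Under Assumptions 1 and 2, the matrix $\mathcal P=\operatorname{diag}(\mathcal V,\mathcal Q)$ satisfies*
$$\|\mathcal AX\|_{\mathcal P^{-1}}\simeq\|X\|_{\mathcal P}\qquad\text{for all }X=(u,\pi),$$
*where $\|X\|_{\mathcal P}^2=X^\top\mathcal PX$. The constants are independent of $h$, $\tau$, $\rho_f$, $\mu_f$, $\rho_p$, $\mu_p$, $\lambda_p$, $\alpha$, $s_0$, $\kappa$ and $\beta$.*

The proof is given in Section 3.4.

### 3.3 Auxiliary estimates

By construction, $\mathsf R$ is controlled by a few values of $\mathsf F$ and $\mathsf H$. The first lemma shows that its inverse is controlled by the matrices $\mathsf S(t)^{-1}$ and $\mathsf F(T)^{-1}$.

**Lemma 1.** *For all $t\in[1,T]$,*
$$\mathsf H(t)\le4\mathsf R,\qquad \mathsf R\le3\mathsf S(t),\qquad \mathsf R\le3\mathsf F(T).\tag{7}$$
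*Moreover, every $g\in L^2(\Gamma)^2$ satisfies*
$$\|g\|_{\mathsf R^{-1}}\lesssim\|g\|_{\mathsf F(T)^{-1}}+\max_{1\le t\le T}\|g\|_{\mathsf S(t)^{-1}}.\tag{8}$$

**Proof:** If $t'\le t$, then $\mathsf H(t')\le\mathsf F(t')\le\mathsf F(t)$. If $t'\ge t$, then $\mathsf H(t')\le\mathsf G(t')\le\mathsf G(t)$. This gives the last two inequalities in (7).

For the first, choose coordinates in which $\mathsf H(t_a)+\mathsf H(t_b)=I$. Let $t'\in[1,T]$ be a power of two, and let $\sigma$ be the largest eigenvalue of $\mathsf H(t')$, with unit eigenvector $e$. One of the two selected matrices, say the first, satisfies $\mathsf H(t_a)e^\perp\cdot e^\perp\ge1/2$. By maximality,
$$1\ge\det\big(\mathsf H(t')+\mathsf H(t_a)\big)\ge\det\big(\sigma ee^\top+\mathsf H(t_a)\big)\ge\sigma/2 .$$
Thus $\mathsf H(t')\le2\mathsf R$. Since $\mathsf H(t)\le2\mathsf H(t')$ for $t'\le t\le2t'$, (7) follows.

We now prove (8) for a constant vector $g$. Suppose that $|g|_{\mathsf F(T)^{-1}}\le1$ and $|g|_{\mathsf S(t)^{-1}}\le1$ for all $t$. Set $|x|_*=\frac12|x|_{\mathsf R^{-1}}$. By (5) and (7),
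$$|x|_*\le|x|_{\mathsf F(1)^{-1}},\qquad |x|_*\le|x|_{\mathsf F(t)^{-1}}+|x|_{\mathsf G(t)^{-1}}.\tag{9}$$
Split $g=g_F(t)+g_G(t)$, where $g_F=\mathsf F\mathsf S^{-1}g$ and $g_G=\mathsf G\mathsf S^{-1}g$. Both parts are continuous in $t$, and
$$|g_F(t)|^2_{\mathsf F(t)^{-1}}+|g_G(t)|^2_{\mathsf G(t)^{-1}}=|g|^2_{\mathsf S(t)^{-1}}\le1.\tag{10}$$
In particular, $|g_F(1)|_*\le1$. We also have $|g_G(T)|_{\mathsf F(T)^{-1}}\le2$, so that $|g_G(T)|_*\le3$. It remains to bound $L=|g_F(T)-g_F(1)|_*$.

By continuity, there are $1=t_0\le t_1\le t_2\le t_3=T$ such that the increments
$$\Delta_j=g_F(t_j)-g_F(t_{j-1})=g_G(t_{j-1})-g_G(t_j)$$
satisfy $|\Delta_j|_*\ge L/3$. Monotonicity and (10) give
$$|\Delta_j|_{\mathsf F(t_l)^{-1}}\le2\quad(j\le l),\qquad |\Delta_j|_{\mathsf G(t_l)^{-1}}\le2\quad(j>l).$$
Three vectors in the plane are linearly dependent. Thus $\sum_j\theta_j\Delta_j=0$ for some coefficients with $\max_j|\theta_j|=1$. Each partial sum therefore has two representations,
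$$x_l=\sum_{j\le l}\theta_j\Delta_j=-\sum_{j>l}\theta_j\Delta_j .$$
The first bounds its $\mathsf F(t_l)^{-1}$-norm by $2l$. The second bounds its $\mathsf G(t_l)^{-1}$-norm by $2(3-l)$. Hence $|x_l|_*\le6$ by (9). Taking $j$ with $|\theta_j|=1$, we obtain $L/3\le|x_j-x_{j-1}|_*\le12$. Consequently $|g|_*\le1+36+3=40$.

For general $g$, write $\int_\Gamma gg^\top=g_1g_1^\top+g_2g_2^\top$ with $g_1,g_2\in\mathbb R^2$. Then $\|g\|^2_{\mathsf M}=|g_1|^2_{\mathsf M}+|g_2|^2_{\mathsf M}$ for every $\mathsf M$, and we apply the preceding bound to $g_1$ and $g_2$. $\square$

In the next two lemmas, $\Xi$ is a nonempty union of faces of $\Omega_i$. Finite element functions are continuous and of degree at most $r$.

**Lemma 2.** *Let $y$ be a finite element function on $\Omega_i$, and let $k\ge0$. Then $\omega(k)\|y\|_\Xi^2\lesssim e_k(y)$. There is a finite element function $y'$ of the same degree, equal to $y$ on $\Xi$ and zero on every face on which $y$ vanishes, such that*
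$$e_k(y')\lesssim\|\nabla y\|^2+\omega(k)\|y\|_\Xi^2 .$$

**Proof:** The first assertion is the trace inequality for $k\le1$, the multiplicative trace inequality for $1\le k\le T$, and the inverse trace inequality for $k\ge T$.

For the second, if $k\le1$, take $y'=y$ and use Friedrichs' inequality. If $k\ge T$, set all nodal values outside $\Xi$ to zero, so that $e_k(y')\lesssim(h^{-1}+hk^2)\|y\|^2_\Xi$. Otherwise let $y'$ be the nodal interpolant of $(1-k\operatorname{dist}(\cdot,\Xi))_+\,y$. Elementwise scaling gives $e_k(y')\lesssim\|\nabla y\|^2+k^2\|y\|_Z^2$, where $Z$ is the layer of width $2/k$ around $\Xi$. We conclude with the scaled Friedrichs inequality $\|y\|_Z^2\lesssim k^{-1}\|y\|_\Xi^2+k^{-2}\|\nabla y\|^2$. $\square$

**Lemma 3.** *For each $t\in[1,T]$ there is a seminorm $\operatorname{osc}_t$ on $L^2(\Xi)$ with the following properties.*

*(i) For every finite element function $y$ on $\Omega_i$ and every $k\ge0$,*
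$$\operatorname{osc}_t(y)^2\lesssim\frac{e_k(y)}{t+\omega(k)}.$$

*(ii) For every $\xi\in L^2(\Xi)$ there is a continuous piecewise linear function $\zeta$ on $\Xi$, zero on the boundary of each face, such that*
$$\|\zeta\|_\Xi\lesssim\|\xi\|_\Xi,\qquad \|\xi\|_\Xi^2\lesssim\Big|\int_\Xi\xi\zeta\Big|+\operatorname{osc}_t(\xi)^2 .$$
*For every $k\ge0$, both $\zeta$ and $\zeta n_i$ have finite element extensions of the same degree that vanish on $\partial\Omega_i\setminus\Xi$ and satisfy $e_k\lesssim(t+\omega(k))\|\xi\|_\Xi^2$.*

*(iii) If $t=T$ and $\xi$ is the trace of a function in $Q_i$, then (ii) holds without the oscillation term, with $\zeta$ of degree $r$.*

*When $\Xi=\Gamma$, the same $\operatorname{osc}_t$ and $\zeta$ serve for both subdomains.*

**Proof:** Cover each face, with bounded overlap, by subsets $K_l$ of diameter $\lesssim t^{-1}$ and measure $\simeq t^{1-d}$. We choose them so that $K_l$ supports a piecewise linear function $\chi_l$ that vanishes on the boundary of the face and satisfies
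$$0\le\chi_l\le1,\qquad|\nabla\chi_l|\lesssim t,\qquad\int\chi_l\simeq|K_l|.$$
If $t^{-1}\simeq h$, the hat functions of the interior vertices have these properties, by Assumption 1. On larger scales we interpolate cone functions.

Let $\xi_l$ be the mean of $\xi$ on $K_l$, and set
$$\operatorname{osc}_t(\xi)^2=\sum_l\|\xi-\xi_l\|_{K_l}^2,\qquad\zeta=\sum_l\xi_l\chi_l.$$
The double integral defining the $H^{1/2}$ seminorm and the trace theorem give
$$\operatorname{osc}_t(y)^2\lesssim t^{-1}|y|^2_{H^{1/2}(\partial\Omega_i)}\lesssim t^{-1}\|\nabla y\|^2 .$$
We also have $\operatorname{osc}_t(y)\lesssim\|y\|_\Xi$. Together with Lemma 2, this proves (i).

By Young's inequality,
$$\int_\Xi\xi\zeta=\sum_l\xi_l^2\int\chi_l+\sum_l\xi_l\int(\xi-\xi_l)\chi_l\ \ge\ C^{-1}\sum_l|K_l|\xi_l^2-C\operatorname{osc}_t(\xi)^2,$$
which gives the bound on $\|\xi\|_\Xi$. Moreover, $\|\zeta\|_\Xi+t^{-1}\|\nabla\zeta\|_\Xi\lesssim\|\xi\|_\Xi$.

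The zero extensions of $\zeta$ and $\zeta n_i$ belong to $H^1(\partial\Omega_i)$, because $\zeta$ vanishes on the boundaries of the faces. By interpolation, their squared $H^{1/2}(\partial\Omega_i)$ norms are $\lesssim t\|\xi\|^2_\Xi$. We lift them to $H^1(\Omega_i)$ and apply the Scott–Zhang operator [17], which is $H^1$-stable and preserves discrete boundary values. Lemma 2 then completes the proof of (ii).

For (iii), take $\zeta=\chi\xi$, where $\chi$ is the sum of the hat functions of all vertices interior to faces. By Assumption 1 and equivalence of norms on polynomials, $\int_\Xi\chi\xi^2\gtrsim\|\xi\|_\Xi^2$. The gradient bound is the inverse inequality, and the extensions are constructed as before. $\square$

The last lemma is a form of the Cahouet–Chabard estimate. We include a proof that covers mixed boundary conditions and uses no elliptic regularity.

**Lemma 4.** *For every $\phi\in Q_i$ there is $\psi\in Q_i^0$ such that*
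$$m_i^{-1}\|\nabla\psi\|^2+\eta_i^{-1}\|\phi-\psi\|^2\lesssim\sup_{w\in V_i,\ w|_\Gamma=0}\frac{(\phi,\nabla\cdot w)^2}{a_i(w,w)} .$$

**Proof:** Put $k=k_i$, and let $N$ be the supremum of $(\phi,\nabla\cdot w)/e_k(w)^{1/2}$ over the same set. By (1), we must find $\psi$ with
$$\|\phi-\psi\|+k^{-1}\|\nabla\psi\|\lesssim N.\tag{11}$$

We begin with the arguments of [3, 19]. Take $w=\sum_\ell b_\ell(\nabla\phi\cdot\mathbf t_\ell)\mathbf t_\ell$. The sum runs over mesh edges with an interior endpoint, $\mathbf t_\ell$ is the unit tangent, and $b_\ell$ is the product of the hat functions of the two endpoints. This field belongs to $V_i$ and vanishes on $\partial\Omega_i$. By Assumption 1, $(w,\nabla\phi)\gtrsim\|\nabla\phi\|^2$, while $e_k(w)\lesssim h^{-2}\|\nabla\phi\|^2$. Hence $h\|\nabla\phi\|\lesssim N$. With $I_h$ the Scott–Zhang operator, every $w\in H_0^1(\Omega_i)^d$ therefore satisfies
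$$(\phi,\nabla\cdot w)=(\phi,\nabla\cdot I_hw)-(\nabla\phi,w-I_hw)\lesssim N\,e_k(w)^{1/2}.\tag{12}$$

Cover $\Omega_i$, with bounded overlap, by subdomains $O_l$ of diameter $\simeq k^{-1}$ that are uniformly Lipschitz after rescaling. Choose them with a subordinate partition of unity $\theta_l$ such that $|\nabla\theta_l|\lesssim k$. Let $\phi_l$ be the mean of $\phi$ on $O_l$. There are $w_l\in H_0^1(O_l)^d$ with $\nabla\cdot w_l=\phi-\phi_l$ and $e_k(w_l)\lesssim\|\phi-\phi_l\|^2_{O_l}$. Testing (12) with $\sum_lw_l$ gives
$$\sum_l\|\phi-\phi_l\|_{O_l}^2\lesssim N^2.$$
Since $\sum_l\nabla\theta_l=0$ and $h\le k^{-1}$, the function $\psi_0=I_h\sum_l\theta_l\phi_l\in Q_i$ satisfies (11).

It remains to correct the values on $\Xi=\Sigma_i^N$, if this set is nonempty. For $w\in V_i$ vanishing on $\Gamma$,
$$\int_\Xi\psi_0\,w\cdot n_i=(\phi,\nabla\cdot w)+(\psi_0-\phi,\nabla\cdot w)+(\nabla\psi_0,w)\lesssim N\,e_k(w)^{1/2}.$$
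Apply Lemma 3 with $t=k$ and $\xi=\psi_0$, and let $w$ extend $\zeta n_i$. We obtain
$$\|\psi_0\|_\Xi^2\lesssim Nk^{1/2}\|\psi_0\|_\Xi+k^{-1}\|\nabla\psi_0\|^2,$$
so that $\|\psi_0\|^2_\Xi\lesssim kN^2$. Lemma 2 provides $y'\in Q_i$ equal to $\psi_0$ on $\Xi$ with $e_k(y')\lesssim k^2N^2$. Then $\psi=\psi_0-y'$ belongs to $Q_i^0$ and satisfies (11). $\square$

### 3.4 Stability analysis

**Proof of Theorem 1:** We have $a\le\mathcal V$ and $c\le\mathcal Q$. By (2), $|b(u,\pi)|\lesssim\mathcal V(u)^{1/2}\mathcal Q(\pi)^{1/2}$. This proves the upper bound. For the lower bound, define
$$N_1=a(u,u)^{1/2}+\sup_{\pi'}\frac{b(u,\pi')}{\mathcal Q(\pi')^{1/2}},\qquad
N_2=c(\pi,\pi)^{1/2}+\sup_{u'}\frac{b(u',\pi)}{\mathcal V(u')^{1/2}}.$$
Following [21], we show that these two quantities control the norms.

*Step 1: $\mathcal V(u)\lesssim N_1^2$.* Lemma 2 and (1) give $\|\gamma u\|^2_{\mathsf F(1)}\lesssim a(u,u)$. By (5), it remains to bound $\|\gamma u\|_{\mathsf H(t)}$ for $t\in\{t_a,t_b\}$. The matrix $\mathsf H(t)$ is a sum of two matrices $gg^\top$ with
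$$|g|^2_{\mathsf H(t)^{-1}}=|g|^2_{\mathsf F(t)^{-1}}+|g|^2_{\mathsf G(t)^{-1}}=1.$$
It is therefore enough to bound $\xi=g\cdot\gamma u$ for such a vector $g$.

The normals are constant on faces, so Lemma 3(i) and (1) give
$$\operatorname{osc}_t(\xi)^2\lesssim|g|^2_{\mathsf F(t)^{-1}}\,a(u,u)\le N_1^2 .$$
Take $\zeta$ from Lemma 3(ii), and set $\bar y=\operatorname{diag}(t+\omega(k_j))^{-1}\mathsf N^\top\mathsf G(t)^{-1}g\in\mathbb R^3$. Then
$$\mathsf N\bar y=g,\qquad\sum_j(t+\omega(k_j))\,\bar y_j^2=|g|^2_{\mathsf G(t)^{-1}}\le1 .$$
Extend each $\bar y_j\zeta$ by Lemma 3(ii) with $k=k_j$. By (4), these extensions define a triple $\Psi'$ with
$$\mathcal E(\Psi')\lesssim\|\xi\|^2_\Gamma,\qquad J\Psi'=g\zeta.$$
Since $\mathsf R\ge\mathsf H(t)$, we also have $\|J\Psi'\|_{\mathsf R^{-1}}\lesssim\|\xi\|_\Gamma$. For $\pi'=\mathcal I\Psi'$, identity (3) gives $\mathcal B(\pi',\psi')=\mathcal E(\Psi')$, and hence $\mathcal Q(\pi')\lesssim\|\xi\|_\Gamma^2$. It follows from (2) that
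$$|\langle\xi,\zeta\rangle|=|\langle J\Psi',\gamma u\rangle|\lesssim N_1\|\xi\|_\Gamma .$$
Lemma 3(ii) now yields $\|\xi\|_\Gamma\lesssim N_1$.

*Step 2: $\mathcal Q(\pi)\lesssim N_2^2$.* Apply Lemma 4 to $\phi_f$ and $\phi_p$. Its test functions vanish on $\Gamma$, so it gives potentials with $\mathcal B(\pi,\psi)\lesssim N_2^2$. By (2) and (3),
$$\mathcal E(\Psi)\lesssim N_2^2,\qquad|\langle J\Psi,\gamma u'\rangle|\lesssim N_2\,\mathcal V(u')^{1/2}\quad\text{for all }u'.\tag{13}$$

Fix $t\in[1,T]$ and a vector $x=(x_f,x_p)$ with $|x|_{\mathsf S(t)}=1$. Put $\xi=x\cdot J\Psi=(\mathsf N^\top x)\cdot y$. Lemma 3(i) and (4) give
$$\operatorname{osc}_t(\xi)^2\lesssim|x|^2_{\mathsf G(t)}\,\mathcal E(\Psi)\lesssim N_2^2 .$$
Take $\zeta$ from Lemma 3(ii), and let $u_i'$ extend $x_i\zeta n_i$ with $k=k_i$. Then $\gamma u'=x\zeta$. The tangential traces vanish, so the friction term is zero. By (1) and (7),
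$$\mathcal V(u')\lesssim\big(|x|^2_{\mathsf F(t)}+|x|^2_{\mathsf R}\big)\|\xi\|_\Gamma^2\lesssim\|\xi\|^2_\Gamma .$$
Thus (13) and Lemma 3(ii) imply $\|\xi\|_\Gamma\lesssim N_2$. Since $\mathsf S(t)^{-1}$ is a sum of two such matrices $xx^\top$,
$$\|J\Psi\|_{\mathsf S(t)^{-1}}\lesssim N_2\qquad\text{for all }t\in[1,T].$$

We repeat the argument with $t=T$ and $|x|_{\mathsf F(T)}=1$, using Lemma 3(iii) and $\mathsf R\le3\mathsf F(T)$. No oscillation term is present, and we obtain $\|J\Psi\|_{\mathsf F(T)^{-1}}\lesssim N_2$. Inequality (8) now gives $\|J\Psi\|_{\mathsf R^{-1}}\lesssim N_2$, which completes this step.

*Step 3.* Let $\varrho=\|\mathcal AX\|_{\mathcal P^{-1}}$. Testing with $(u,-\pi)$ gives $a(u,u)+c(\pi,\pi)\le\varrho\|X\|_{\mathcal P}$. Testing with $(0,\pi')$ and $(u',0)$ gives
$$N_1+N_2\lesssim\varrho+a(u,u)^{1/2}+c(\pi,\pi)^{1/2}.$$
By Steps 1 and 2, $\|X\|^2_{\mathcal P}\lesssim\varrho^2+\varrho\|X\|_{\mathcal P}$. Therefore $\|X\|_{\mathcal P}\lesssim\varrho$. $\square$

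## 4. A partitioned preconditioner

The blocks $\mathcal V$ and $\mathcal T$ still couple the subdomains through zero order terms on $\Gamma$. To separate them, we require that the boundary conditions agree in type where the interface reaches the exterior boundary.

**Assumption 3.** $\Gamma\cap\Sigma_f^D=\Gamma\cap\Sigma_p^D$ and $\Gamma\cap\Sigma_f^N=\Gamma\cap\Sigma_p^N$.

This holds automatically for a fracture or cavity embedded in the porous medium.

We shall use the following consequence of block elimination. If the Schur complement of a positive definite matrix is replaced by a spectrally equivalent matrix, the resulting full matrix is spectrally equivalent to the original one. Its inverse is applied by two solves with the eliminated block and one solve with the replacement.

We also need a trace estimate. Let $|y|_{1/2}^2=\iint_{\Gamma\times\Gamma}|y(x)-y(x')|^2|x-x'|^{-d}$, and let $\Sigma$ be $\Sigma_i^D$ or $\Sigma_i^N$. Among finite element functions on $\Omega_i$ with trace $y$ on $\Gamma$ and zero trace on $\Sigma$,
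$$\min e_k\simeq|y|_{1/2}^2+\int_\Gamma\Big(\omega(k)+\frac1{\operatorname{dist}(x,\Sigma)}\Big)|y|^2,\tag{14}$$
where $1/\operatorname{dist}(x,\emptyset)=0$. For $k=0$, the right side is equivalent to the squared $H^{1/2}(\Gamma\cup\Sigma)$ seminorm of the boundary data. The estimate then follows from the trace and extension theorem [13] and the Scott–Zhang operator. Lemma 2 extends it to all $k$.

The faces are polyhedral. Hence, if $\Sigma\ne\emptyset$, then $\operatorname{dist}(x,\Sigma)\simeq\min\{1,\operatorname{dist}(x,\Gamma\cap\Sigma)\}$ on $\Gamma$. Under Assumption 3, the two sides therefore have the same trace spaces and equivalent weights $1+1/\operatorname{dist}(x,\Sigma)$.

### 4.1 The pressure block

Let $\Omega_*$ be a subdomain with $\Sigma_*^N=\emptyset$ if there is one, and either subdomain otherwise. Let $\Lambda_*(y)$ be the least Dirichlet integral of a function in $Q_*^0$ with trace $y$ on $\Gamma$. Set $\iota_j=1$ if the subdomain carrying $y_j$ has a nonempty part $\Sigma^N$, and $\iota_j=0$ otherwise.

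By (4) and (14), eliminating the unknowns off $\Gamma$ from $\mathcal T$ leaves a Schur complement equivalent to
$$\sum_{j=1}^3\Lambda_*(y_j)+\|y\|^2_{\mathsf M},\qquad \mathsf M=\operatorname{diag}\big(\omega(k_j)+\iota_j\big)+\mathsf N^\top\mathsf R^{-1}\mathsf N.\tag{15}$$
A rotation of $\mathbb R^3$ diagonalizes $\mathsf M$ and leaves the first sum unchanged. Thus (15) is inverted by three independent Laplace problems on $\Omega_*$. Their Robin coefficients on $\Gamma$ are the eigenvalues of $\mathsf M$.

### 4.2 The velocity block

Let $\Lambda(y)$ be the minimum of $\|D(w)\|^2+\|w\|^2$ over $w\in V_f$ with trace $y$. By Korn's inequality and (14),
$$\Lambda(y)\simeq|y|^2_{1/2}+\int_\Gamma\Big(1+\frac1{\operatorname{dist}(x,\Sigma_f^D)}\Big)|y|^2.\tag{16}$$
Write the traces as $(u_f,-u_p)=\mathsf E(y_f,y_p)$, with $\mathsf E=\operatorname{diag}(\eta_f^{-1/2},\eta_p^{-1/2})$. By (1) and (14), the Schur complement of $\mathcal V$ on $\Gamma$ is equivalent to
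$$\Lambda(y_f)+\Lambda(y_p)+\sum_{i,j}(\mathsf M_n)_{ij}\langle P_ny_i,y_j\rangle+\sum_{i,j}(\mathsf M_t)_{ij}\langle P_ty_i,y_j\rangle,\tag{17}$$
where
$$\mathsf M_n=\mathsf{ERE},\qquad\mathsf M_t=\mathsf E\Big(\mathsf F(1)+\beta\begin{pmatrix}1&1\\1&1\end{pmatrix}\Big)\mathsf E .$$
Both matrices are bounded below by $I$, and (7) gives $\mathsf M_n\le6h^{-1}I$.

We cannot treat the normal and tangential components separately, since $P_n$ is unbounded on $H^{1/2}(\Gamma)^d$ when $\Gamma$ has an edge. We change variables in the pair $(y_f,y_p)$ instead.

Of the two matrices $\mathsf M_n,\mathsf M_t$, select one with the larger norm. Denote its eigenvalues by $\sigma_1\ge\sigma_2$ and its associated projector, $P_n$ or $P_t$, by $P'$. Put $P=I-P'$. Rotate $(y_f,y_p)$ to variables $(z,y)$ in which the selected matrix is $\operatorname{diag}(\sigma_1,\sigma_2)$, and let $\mathsf K$ be the other matrix in these variables. We claim that (17) is equivalent to
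$$\Lambda(z)+\sigma_1\|P'z\|_\Gamma^2+\sigma_3\|P(z-\vartheta y)\|_\Gamma^2+\Lambda(y)+\sigma_2\|P'y\|_\Gamma^2+\sigma_4\|Py\|_\Gamma^2,\tag{18}$$
with the following coefficients.

- If $\mathsf K_{11}\ge\mathsf K_{22}$, take $\sigma_3=\mathsf K_{11}$, $\sigma_4=\det\mathsf K/\mathsf K_{11}$ and $\vartheta=-\mathsf K_{12}/\mathsf K_{11}$. Then (18) equals (17). Moreover, $|\vartheta|\le1$ and $1\le\sigma_3\le\min\{\sigma_1,6/h\}$.
- If $\mathsf K_{11}<\mathsf K_{22}$, use $y+(\mathsf K_{12}/\mathsf K_{22})z$ as the new variable $y$. Take $\sigma_3=\det\mathsf K/\mathsf K_{22}$, $\sigma_4=\mathsf K_{22}$ and $\vartheta=0$. Since $|\mathsf K_{12}|\le\mathsf K_{22}$ and $\sigma_2\le\sigma_1$, the other terms change by a bounded factor.

If $\vartheta=0$, the form (18) consists of two independent Robin problems. Otherwise we eliminate $z$. The next lemma shows that the effect of this elimination is local.

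**Lemma 5.** *Suppose that $1\le\sigma_3\le\min\{\sigma_1,6/h\}$, and put $\delta=1/\sigma_3$. Let $P_E$ be the value of $P$ on the face $E\subset\Gamma$, and define*
$$W(x)=\sum_E\frac{(P(x)-P_E)^2}{\delta+\operatorname{dist}(x,E)}.$$
*Then every discrete velocity trace $y$ satisfies*
$$\Lambda(y)+\min_z\big\{\Lambda(z)+\sigma_1\|P'z\|_\Gamma^2+\sigma_3\|P(z-y)\|_\Gamma^2\big\}\simeq\Lambda(y)+\langle Wy,y\rangle,$$
*where the minimum is taken over discrete velocity traces.*

**Proof:** Let
$$[w]^2=\iint_{\Gamma\times\Gamma}\frac{|w(x)-w(x')|^2}{(\delta+|x-x'|)^d}.$$
Then $[w]\le|w|_{1/2}$ and $[w]^2\lesssim\delta^{-1}\|w\|_\Gamma^2$. The integral of $(\delta+|x-x'|)^{-d}$ over $x'\in E$ is equivalent to $(\delta+\operatorname{dist}(x,E))^{-1}$. Therefore the identity
$$(Py)(x)-(Py)(x')=(P(x)-P(x'))y(x)+P(x')(y(x)-y(x'))$$
gives
$$\Lambda(y)+\langle Wy,y\rangle\simeq\Lambda(y)+[Py]^2.\tag{19}$$
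For every $z$ we have $[Py]^2\lesssim\Lambda(z)+\delta^{-1}\|z-Py\|^2_\Gamma$. Since $\sigma_3\le\sigma_1$, this proves the lower bound.

For the upper bound, choose a continuous piecewise linear partition of unity $\theta_l$ on $\Gamma$, with supports of diameter $\lesssim\delta$ and Lipschitz constants $\lesssim\delta^{-1}$. This is possible because $\delta\ge h/6$. Let $B_l\subset\Gamma$ be the $\delta$-neighborhood of the support of $\theta_l$. The partition can be chosen so that these sets have bounded overlap.

Set $y_l=0$ if $\operatorname{dist}(B_l,\Sigma_f^D)\le\delta$, and otherwise let $y_l$ be the mean of $y$ on $B_l$. By (16),
$$\sum_l\|y-y_l\|^2_{B_l}\lesssim\delta\Lambda(y).$$
Let $\Pi_l$ be the orthogonal projector onto the intersection of the ranges of $P_E$ over all faces meeting $B_l$. Define
$$z=\sum_l\theta_l\Pi_ly_l .$$
This is a discrete trace with $P'z=0$, and it vanishes within distance $\delta$ of $\Sigma_f^D$.

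For $x\in B_l$ and $q\in\mathbb R^d$ we have
$$|(P(x)-\Pi_l)q|^2\lesssim\sum_{E\cap B_l\ne\emptyset}|(P(x)-P_E)q|^2\lesssim\delta\,W(x)q\cdot q .$$
To see the first inequality, note that if the sum vanishes, then $P(x)q$ lies in all the ranges and so equals $\Pi_lq$. The constant is uniform because there are only finitely many sets of faces. Consequently, the function $\epsilon(x)=\sum_{l:\,x\in B_l}|\Pi_ly_l-P(x)y(x)|$ satisfies
$$\delta^{-1}\|\epsilon\|_\Gamma^2\lesssim\Lambda(y)+\langle Wy,y\rangle.\tag{20}$$

Since $\sum_l\theta_l=1$, we have $|z-Py|\le\epsilon$ and
$$|z(x)-z(x')|\lesssim\delta^{-1}|x-x'|\,\epsilon(x)\qquad\text{for }|x-x'|\le\delta.$$
Splitting the double integral at $|x-x'|=\delta$, we obtain
$$|z|_{1/2}^2\lesssim[z]^2+\delta^{-1}\|\epsilon\|^2_\Gamma\lesssim[Py]^2+\delta^{-1}\|\epsilon\|^2_\Gamma .$$
The weight in (16) is at most $2/\delta$ on the support of $z$, and $|z|\le|y|+\epsilon$. Thus the weighted term for $z$ is $\lesssim\Lambda(y)+\delta^{-1}\|\epsilon\|_\Gamma^2$. The upper bound now follows from (19) and (20). $\square$

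Apply Lemma 5 to $\vartheta y$ and recall that $|\vartheta|\le1$. The Schur complement of (18) on $y$ is then equivalent to
$$\Lambda(y)+\big\langle(\sigma_2P'+\sigma_4P+\vartheta^2W)\,y,\ y\big\rangle,\tag{21}$$
where the term with $W$ is absent if $\vartheta=0$. This is again a Robin problem on one subdomain. On a flat interface, $W=0$.

### 4.3 The algorithm and its convergence

We denote by $\widehat{\mathcal P}^{-1}$ the following operation on a residual. Parts (a) and (b) are independent.

**Algorithm.**

**(a) Velocities.**

1. Solve the two problems with forms $a_f$ and $a_p$ and zero Dirichlet data on $\Gamma$. Condense the residual onto $\Gamma$.
2. Apply the block factorization of (18), with its Schur complement replaced by (21). This takes two Robin solves for $z$ and one for $y$.
3. Extend the resulting traces by one Dirichlet solve in each subdomain, and add the solutions from step 1.

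**(b) Pressures.**

1. Apply $\mathcal I^\top$ to the residual and pass to the variables (4). Solve the three scalar problems with forms $e_{k_j}$ and zero Dirichlet data on $\Gamma$. Condense onto $\Gamma$.
2. Invert (15) by three scalar Robin solves.
3. Extend by three scalar Dirichlet solves and add the solutions from step 1. Apply $\mathcal I$ and add the two mass matrix terms in (6).

One application takes seven vector solves, nine scalar solves and two mass matrix solves. Each problem is sparse, symmetric positive definite and posed on a single subdomain. Only interface data pass between the subdomains.

**Theorem 2.** *Under Assumptions 1–3 there is a constant $C$, depending only on the geometry, the degree $r$ and the mesh regularity, such that the eigenvalues of $\widehat{\mathcal P}^{-1}\mathcal A$ lie in*
$$[-C,-C^{-1}]\cup[C^{-1},C].$$
*The iterates of MINRES preconditioned by $\widehat{\mathcal P}$ converge to the monolithic solution $X$, with*
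$$\|X-X_{2n}\|_{\mathcal P}\lesssim\Big(\frac{C^2-1}{C^2+1}\Big)^n\|X-X_0\|_{\mathcal P}.$$
*In particular, the error is reduced by a factor $\varepsilon\le1/2$ with $O(\log(1/\varepsilon))$ single-subdomain solves, uniformly in $h$, $\tau$ and all nine physical parameters.*

**Proof:** Section 4.1 and (6) show that the pressure block of $\widehat{\mathcal P}$ is spectrally equivalent to $\mathcal Q$. Section 4.2 shows that the velocity block is spectrally equivalent to $\mathcal V$. Hence Theorem 1 holds with $\widehat{\mathcal P}$ in place of $\mathcal P$. The eigenvalue bounds follow, because $\widehat{\mathcal P}^{-1}\mathcal A$ is self-adjoint in the $\widehat{\mathcal P}$ inner product.

For such a spectrum, $2n$ steps of MINRES multiply the $\widehat{\mathcal P}^{-1}$-norm of the residual by at most $2\big((C^2-1)/(C^2+1)\big)^n$; see [11]. By Theorem 1, this norm is equivalent to the $\mathcal P$-norm of the error. $\square$

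## 5. Special cases and discussion

### 5.1 Impermeable structures and two-fluid flow

For classical fluid–structure interaction, we impose $u_f=u_p$ on $\Gamma$ in the velocity space and remove the pore pressure. Then $\gamma u=u_f\cdot n_f$ and $J\Psi=\psi_p-\psi_f$ are scalars. We take
$$\mathsf F(t)=\sum_i\eta_i(t+k_i),\qquad\mathsf G(t)=\frac{m_f}t+\frac{m_p}{t+\omega(k_2)},\qquad k_2^2=\frac{m_p}{\lambda+\eta_p}.$$

**Corollary 1.** *With these definitions, Theorems 1 and 2 hold for the impermeable problem. If some traction boundary is present, they also hold for $\lambda=\infty$, and in that case one may use*
$$\mathsf R=\sqrt{(\eta_f+\eta_p)(m_f+m_p)}.\tag{22}$$

**Proof:** Estimate (2) and Lemmas 1–4 hold with $1\times1$ matrices. In Step 1 of the proof of Theorem 1, the oscillation of the common trace is estimated from the side with the larger $\eta_i(t+k_i)$. In Step 2, both test velocities have the trace $x\zeta n_f$, so they are admissible. Section 4.1 applies with two potentials. By (14), the velocity Schur complement is equivalent to the single Robin form
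$$(\eta_f+\eta_p)\Lambda(y)+\mathsf F(1)\|y\|_\Gamma^2+\mathsf R\|P_ny\|^2_\Gamma .$$

For $\lambda=\infty$, put $\eta=\eta_f+\eta_p$, $m=m_f+m_p$ and $R_0=\sqrt{\eta m}$. Then $\mathsf G(t)=m/t$ and $\eta t\le\mathsf F(t)\le\eta t+R_0$. Thus $\mathsf F(1)$ and all $\mathsf H(t)$ are at most $2R_0$. At $t=\sqrt{m/\eta}\in[1,T]$ we have $\mathsf H(t)\ge R_0/2$. By (7), the coefficient (5) is equivalent to $R_0$. $\square$

The case $\lambda=\infty$ is the generalized Stokes interface problem studied in [15], here with a bound uniform in the jumps of both coefficients. Formula (22) also exhibits the added-mass effect. When the fluid inertia and the solid stiffness dominate, $\mathsf R\simeq\sqrt{\rho_f\mu_p}$, which combines the density of one material with the modulus of the other.

### 5.2 Comparison with the Nitsche preconditioner

The argument for optimality in [5] rests on an equivalence between the quadratic forms of the monolithic and the loosely coupled matrices. With the skeleton velocity as the unknown, this equivalence can be uniform only if $\tau=O(h^2)$.

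To see this, fix the physical parameters and let $h^2\le\tau\le1$. Take zero pressures, zero Darcy flux, and velocities with a common trace $y$ that interpolates a fixed smooth function supported inside a face of $\Gamma$. All interface terms of the monolithic form vanish. By (14) with $k=\tau^{-1/2}$, the velocities can be chosen with bulk energy $O(\tau^{-1/2})$. The split form retains the term $\gamma_f\mu_fh^{-1}\|y\|^2_\Gamma$, where $\gamma_f$ is the penalty constant, because the fluid velocity is lagged in the structure equation. The ratio of the two forms is therefore at least of order $\tau^{1/2}/h$.

This concerns the quadratic forms and is not a lower bound on GMRES iterations. It shows why we determine the Robin coefficient by (5) rather than by the Nitsche scaling $\mu_f/h$.

### 5.3 Scope of the results

The proof of Theorem 1 uses $a$ and $c$ only up to spectral equivalence. Variable or anisotropic viscosity, stiffness and permeability are therefore covered, with constants that depend on their contrast within each subdomain. Steps of BDF methods and stages of diagonally implicit Runge–Kutta methods with positive diagonal give the same matrix with a rescaled $\tau$.

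The constants depend on the shape of the subdomains, including the aspect ratio of a thin wall or fracture. We have not treated graded meshes, convection or the mixed form of Darcy's law, and we report no computations. A traction inlet adjacent to a clamped wall is covered by Theorem 1, but it violates Assumption 3 and is not covered by Theorem 2.

## 6. Conclusions

We have shown that an implicit step of the dynamic Stokes–Biot system can be solved by a partitioned iteration whose rate is independent of the mesh size, the time step and the material parameters. The interface requires no fractional operator. It is enough to add a Robin term with matrix $\mathsf R$ to the velocity norm and a term with matrix $\mathsf R^{-1}$ to the pressure norm. One constant matrix serves at all wavelengths because the two parts of the interface response are monotone in opposite directions.
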